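\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title{The Rotor-Router Model on Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perfect matchings of a planar bipartite graph are counted by the determinant of a signed adjacency matrix $K$, so they are equinumerous with the abelian group $\coker K$. Kuperberg asked for an explanation of this fact in the spirit of a bijection. We define a rotor-router walk on perfect matchings and show that the group it generates is isomorphic to $\coker K$ and acts simply transitively. The resulting bijection is given by a local formula. We also treat doubly periodic graphs, where the same formula yields a continuous, entropy-preserving map from the dimer model onto the algebraic $\Z^2$-action defined by $K$. In particular, lozenge tilings of the plane form an equal-entropy cover of the action defined by $1+z_1+z_2$.
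\end{abstract}

\section{Introduction}

The dimer model is the study of the perfect matchings of a graph. It was solved for planar graphs by Kasteleyn \cite{Kas}, and Percus \cite{Per} put the bipartite case in the following form. Let $G$ be a finite bipartite graph with white vertices $W$ and black vertices $B$, and suppose that its set $\M$ of perfect matchings is nonempty. Multiple edges are allowed, and $w(e)$ and $b(e)$ denote the ends of an edge $e$. Give each edge a sign $\eps(e)=\pm1$, and let $K(w,b)$ be the sum of the signs of the edges joining $w$ to $b$. The signing is \emph{Kasteleyn} if all perfect matchings contribute to $\det K$ with the same sign. Every planar bipartite graph has such a signing. Writing $K_w$ for the rows of $K$, the \emph{Kasteleyn cokernel}
\[ \coker K=\Z^B\big/\langle K_w : w\in W\rangle \]
is then an abelian group of order $|\det K|=\#\M$.

Kuperberg \cite[\S4.2]{Kup} asked whether this equality comes from a natural bijection, or from some weaker structure of the same kind. For spanning trees the corresponding question has a good answer. Landau and Levine \cite{LL}, following Priezzhev et al.\ \cite{PDDK}, proved that the operations of routing a chip to the sink generate a group which is isomorphic to the sandpile group and acts transitively on oriented spanning trees; see also \cite{HLMPPW}. For matchings, the answers known to us concern graphs whose matchings encode trees, as in \cite{KPW}. For such graphs Jacobson \cite{Jac} identified the cokernel with a sandpile group, and Taylor \cite{Tay} constructed a simply transitive action; related actions appear in \cite{KLT}. Here we give an answer for every graph with a Kasteleyn signing.

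Fix a cyclic ordering of the edges at each white vertex, and think of a perfect matching $M$ as a rotor at each white vertex pointing along its matched edge. To \emph{route} a black vertex $b$, remove the edge $e$ of $M$ at $b$, set $\sigma=\eps(e)$, and repeat the following two steps.
\begin{enumerate}
\item Turn the rotor at $w(e)$ from $e$ to the adjacent edge $e'$, forward in the ordering if $\sigma=1$ and backward if $\sigma=-1$. Add $e'$ to the matching.
\item If $b(e')=b$, stop. Otherwise $b(e')$ is also covered by an older edge $e''$. Remove $e''$, and replace $(e,\sigma)$ by $\big(e'',\,-\sigma\,\eps(e')\,\eps(e'')\big)$.
\end{enumerate}
Call the resulting perfect matching $\tau_b(M)$. For lozenge tilings of a simply connected region we may take all signs positive and all orderings counterclockwise. The rule then says that each rotor evicts the next, and that successive rotors turn in opposite directions.

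To describe the bijection, list the edges at a white vertex in cyclic order as $e_1,\ldots,e_d$. With $\delta_b$ denoting the basis vectors of $\Z^B$, put
\begin{equation}\label{lambda}
\lambda(e_j)=\begin{cases}\sum_{i<j}\eps(e_i)\,\delta_{b(e_i)}, & \eps(e_j)=1,\\[3pt] \sum_{i\le j}\eps(e_i)\,\delta_{b(e_i)}, & \eps(e_j)=-1,\end{cases}
\qquad c(M)=\sum_{e\in M}\lambda(e).
\end{equation}

\begin{theorem}\label{mainintro}
Let $G$ be a finite bipartite graph with a Kasteleyn signing and at least one perfect matching. For any choice of cyclic orderings, the maps $\tau_b$ are commuting permutations of $\M$. They generate a group isomorphic to $\coker K$, which acts simply transitively on $\M$. Moreover $c$ induces a bijection $\M\to\coker K$, under which $\tau_b$ becomes addition of $\delta_b$.
\end{theorem}

The proof, in section~2, adapts the plan of \cite{LL}: we show that the walk is reversible, find the quantity it conserves, and finish by comparing cardinalities. In section~3 we deduce that each orbit of $\tau_b$ reproduces the edge probabilities at $b$ exactly, and we recover the group of \cite{LL} for plane graphs as a special case.

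The counting principle behind $c$ has appeared in two other subjects. The generators of a strong Heegaard diagram are the perfect matchings of a graph with a Kasteleyn signing, and there is one in each $\mathrm{Spin}^c$ structure \cite{LeL,GL}; formula (\ref{lambda}) is the Fox calculus expression for that structure. McDonough \cite{McD} and Doolittle and McDonough \cite{DM} convert determinant expansions into periodic tilings, and hence into correspondences with cokernels. Either method could also be used to show that $c$ is bijective. To our knowledge neither has been applied to Kuperberg's question, and the walk is new.

The equality $\#\M=\#\coker K$ has a well-known counterpart in infinite volume. Let $G$ be a $\Z^2$-periodic planar bipartite graph with a periodic Kasteleyn signing. Then $\Z^2$ acts on the compact space $\Omega$ of its perfect matchings. Writing $\T=\R/\Z$, it also acts on the compact group
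\begin{equation}\label{Xdef}
X=\Big\{\xi\in\T^W : \sum_{w}\xi(w)K(w,b)=0\ \text{ for all } b\in B\Big\}.
\end{equation}
Both actions have entropy equal to the logarithmic Mahler measure of the characteristic polynomial $P$ of $G$, by separate computations \cite{KOS,LSW,LT}. The analogous coincidence between spanning forests and harmonic functions mod~$1$ was noticed in \cite{BP} and studied in \cite{Sol,BL}. Schmidt and Verbitskiy \cite{SV} constructed an entropy-preserving map from the sandpile model onto that group of harmonic functions. We know of no such map for dimer models in general, or even for the honeycomb lattice, where $P=1+z_1+z_2$. When both systems are Bernoulli, Ornstein theory makes them isomorphic, but it gives no formula and no continuity. In section~4 we use $c$ to prove the following.

\begin{theorem}\label{coverintro}
Suppose that the Newton polygon of $P$ has positive area. Then there is an explicit continuous $\Z^2$-equivariant surjection $\Phi:\Omega\to X$. It sends the maximal entropy dimer measure of \cite{KOS} to Haar measure, and it preserves entropy.
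\end{theorem}

Section~5 lists what remains open, including the nonbipartite form of Kuperberg's question.

\section{The Rotor-Router Group of a Bipartite Graph}

In this section we prove Theorem~\ref{mainintro}. Fix a black vertex $b$ to be routed. A \emph{state} of the walk is a triple $(N,e,\sigma)$, recorded at the beginning of step~1. Here $N$ is the current matching, which covers every vertex except $b$ and $w(e)$. The initial state is $(M-e,\,e,\,\eps(e))$, where $b(e)=b$. Our first lemma is the usual argument for a reversible pivoting rule.

\begin{lemma}\label{stops}
The walk stops after finitely many turns.
\end{lemma}

\begin{proof}
Suppose that the state $(N'',e'',\sigma'')$ follows $(N,e,\sigma)$ by a turn onto $e'$. Then $e'$ is the edge of $N''$ at $b(e'')$, and
\[ N=N''-e'+e'',\qquad \sigma=-\sigma''\eps(e')\eps(e''). \]
Also $e$ is the edge from which a turn in direction $\sigma$ leads to $e'$. So a state has at most one predecessor. Since $e''\in N$ we have $b(e'')\ne b$, so the initial state has none. Hence no state occurs twice, and there are only finitely many states.
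\end{proof}

Number the white vertices and the black vertices, so that every bijection $W\to B$ has a sign. A perfect matching $M$ defines such a bijection $\pi_M$, and its contribution to $\det K$ is
\[ \sgn(M)=\sgn(\pi_M)\prod_{e\in M}\eps(e). \]
The Kasteleyn condition enters the analysis of the walk through the next lemma.

\begin{lemma}\label{lastturn}
If the last turn of the walk is onto the edge $e'$, then its direction is $\eps(e')$.
\end{lemma}

\begin{proof}
For a state $(N,e,\sigma)$, let $\pi_N$ be the bijection which agrees with $N$ and sends $w(e)$ to $b$. Put
\[ S=\sigma\,\sgn(\pi_N)\prod_{a\in N}\eps(a). \]
Initially $S=\sgn(M)$. In passing to the next state, the images of $w(e)$ and $w(e'')$ under $\pi_N$ are exchanged, so $\sgn(\pi_N)$ is multiplied by $-1$. The product is multiplied by $\eps(e')\eps(e'')$, and $\sigma$ is multiplied by $-\eps(e')\eps(e'')$. Thus $S$ never changes.

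If $(N,e,\sigma)$ is the last state, then $\tau_b(M)=N+e'$ has sign $S\sigma\eps(e')$. All perfect matchings have the same sign, so $\sigma\eps(e')=1$.
\end{proof}

We will need to keep track of full turns. At a white vertex $w$ of degree $d$, extend the list $e_1,\ldots,e_d$ periodically, and record the position of the rotor as an integer $j_w$ which changes by $\sigma$ at each turn. Define $\gamma_w:\Z\to\Z^B$ by
\begin{equation}\label{gamma}
\gamma_w(0)=0,\qquad \gamma_w(j)-\gamma_w(j-1)=\eps(e_j)\,\delta_{b(e_j)}.
\end{equation}
Let $\lambda_w(j)$ be $\gamma_w(j-1)$ if $\eps(e_j)=1$, and $\gamma_w(j)$ otherwise. This agrees with $\lambda(e_j)$ for $1\le j\le d$, and
\begin{equation}\label{fullturn}
\lambda_w(j+d)=\lambda_w(j)+K_w.
\end{equation}

\begin{lemma}\label{invariant}
Routing $b$ increases $\sum_{w}\lambda_w(j_w)$ by exactly $\delta_b$.
\end{lemma}

\begin{proof}
Consider the midpoints
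\[ \bar\gamma_w(j)=\tfrac12\big(\gamma_w(j-1)+\gamma_w(j)\big)=\lambda_w(j)+\tfrac12\delta_{b(e_j)}. \]
The rotors form a perfect matching both before and after the walk. So the sums $\sum_w\lambda_w(j_w)$ and $\sum_w\bar\gamma_w(j_w)$ increase by the same amount.

By (\ref{gamma}), a turn from $e$ to $e'$ in direction $\sigma$ adds to the second sum
\[ \tfrac12\sigma\eps(e)\,\delta_{b(e)}+\tfrac12\sigma\eps(e')\,\delta_{b(e')}. \]
The next turn starts from an edge $e''$ with $b(e'')=b(e')$, and its direction $\sigma''$ satisfies $\sigma''\eps(e'')=-\sigma\eps(e')$. So the second term of each turn cancels the first term of the next. What remains is the first term of the first turn, which is $\frac12\delta_b$ by the choice of initial direction, and the second term of the last turn, which is $\frac12\delta_b$ by Lemma~\ref{lastturn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainintro}]
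By Lemma~\ref{invariant} and (\ref{fullturn}), we have
\[ c(\tau_bM)=c(M)+\delta_b\quad\text{in }\coker K. \]
So the image of $c$ in $\coker K$ is nonempty and closed under addition of every $\delta_b$. These elements generate the group, which is finite, so $c$ is surjective. Since $\#\M=|\det K|=\#\coker K$, it is bijective. It conjugates $\tau_b$ to translation by $\delta_b$, and the remaining assertions follow.
\end{proof}

\begin{example}\label{five}
Let $w_1$ have edges $a_1,a_2$ to $b_1$ and $p$ to $b_2$, in this order. Let $w_2$ have edges $q$ to $b_1$ and $d_1,d_2$ to $b_2$, in this order. Give $p$ the sign $-1$ and all other edges the sign $1$. Then $K=\left(\begin{smallmatrix}2&-1\\1&2\end{smallmatrix}\right)$, and $\coker K=\Z/5$ with $\delta_{b_1}=1$ and $\delta_{b_2}=2$. The walk $\tau_{b_1}$ runs through the five matchings in the order
\[ pq,\quad a_1d_1,\quad a_2d_1,\quad a_1d_2,\quad a_2d_2, \]
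and their classes are $0,1,2,3,4$.
\end{example}

The walk does not depend on which edge at each white vertex is listed first. Changing all signs at a white vertex has the same effect as reversing its cyclic order. Changing all signs at a black vertex $b$ replaces $\tau_b$ by its inverse and leaves the other operators alone.

Some dependence on the signs cannot be avoided. The graph of Example~\ref{five} can be drawn with a half-turn symmetry $r$ exchanging $b_1$ and $b_2$. For each of its Kasteleyn signings we have $\delta_{b_2}=\pm2\delta_{b_1}$. If a simply transitive action of the cokernel were symmetric, even up to the signs of the generators, then conjugation by $r$ would send $\delta_{b_1}$ to $\pm2\delta_{b_1}$. Conjugation by $r^2=1$ would then send it to $4\delta_{b_1}$, which is absurd in $\Z/5$.

\section{Orbits and Spanning Trees}

Landau and Levine combine the order of a group element with a harmonic function to show that, over one period, chips on a tree exit with exactly the frequencies of random walk \cite[Lemma~3.3]{LL}. Our next result is the analogue for matchings, with $K^{-1}$ in place of the harmonic function. For an edge $e$, let $p(e)$ be the proportion of all perfect matchings that contain $e$.

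\begin{prop}\label{orbit}
Let $m$ be the order of $\delta_b$ in $\coker K$. Every orbit of $\tau_b$ has size $m$, and each edge $e$ at $b$ lies in exactly $m\,p(e)$ of the matchings in the orbit.
\end{prop}

\begin{proof}
The first statement follows from Theorem~\ref{mainintro}. Route $b$ a total of $m$ times. The rotor at each white vertex $w$ returns to its original edge, having made a net number $n_w\in\Z$ of full turns. By Lemma~\ref{invariant} and (\ref{fullturn}),
\[ \sum_w n_wK_w=m\,\delta_b,\qquad\text{so}\qquad n_w=m\,K^{-1}(b,w). \]

Let $e$ be an edge joining $w$ to $b$. The rotor at $w$ arrives at $e$ only on the last turn of a walk, and leaves $e$ only on the first turn of a walk. By Lemma~\ref{lastturn}, both turns have direction $\eps(e)$. So each matching in the orbit that contains $e$ accounts for one passage of the rotor across $e$ in direction $\eps(e)$, and there are no other passages. The number of these matchings is therefore $\eps(e)n_w$. Finally, $\eps(e)K^{-1}(b,w)=p(e)$ by the cofactor formula.
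\end{proof}

We now check that our group extends the rotor-router group of a plane graph. Let $H$ be a $2$-connected loopless plane graph with a sink $s$ on its outer face, and with any cyclic ordering of the edges at each vertex. Let $e_x$ be the operator of \cite{LL}, which routes a chip from $x$ to the sink; thus $e_s$ is the identity.

The \emph{Temperley graph} $G$ has a black vertex for each edge of $H$. Its white vertices are the non-sink vertices and bounded faces of $H$, each joined to its incident edges. Its perfect matchings correspond to the spanning trees of $H$, with each vertex matched to the first edge on its path to the sink \cite{KPW}.

Orient the edges of $H$ arbitrarily. At a vertex $x$ of $H$, use the given ordering, and give an edge $b$ the sign $1$ if it leaves $x$ and $-1$ otherwise. At a face, order the edges clockwise, and give $b$ the sign $1$ if it runs counterclockwise around the face and $-1$ otherwise.

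\begin{prop}\label{temperley}
This signing is Kasteleyn, and if the edge $b$ of $H$ is oriented from $x$ to $y$, then $\tau_b=e_xe_y^{-1}$.
\end{prop}

\begin{proof}
Let $V$ be the set of non-sink vertices of $H$. Define $\partial:\Z^B\to\Z^V$ by $\partial\delta_b=\delta_{\mathrm{head}(b)}-\delta_{\mathrm{tail}(b)}$, where $\delta_s=0$. This map is onto, its kernel is spanned by the rows of $K$ indexed by faces, and it sends the other rows to the rows of the reduced Laplacian. So it identifies $\coker K$ with the sandpile group of $H$. By the matrix-tree theorem $|\det K|=\#\M$, and the signing is Kasteleyn.

Let $T$ be the spanning tree corresponding to $M$. If $x\in V$ has neighbors $y_1,\ldots,y_d$ in order and is matched to its $j$-th edge $b$, put $D_x=\sum_{i\le j}(\delta_{y_i}-\delta_x)$. For either orientation of $b$, formula (\ref{lambda}) shows that $x$ contributes
\[ D_x+\delta_x-\delta_{\mathrm{head}(b)} \]
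to $\partial c(M)$. For a face $f$, the vector $\partial\gamma_f(j)$ is a constant minus $\delta_u$, where $u$ is the corner between the $j$-th and $(j+1)$-st edges of $f$. So a face matched to $b$ contributes a constant minus $\delta_{\mathrm{head}(b)}$. Each $b$ is matched exactly once, and therefore
\[ \partial c(M)=D(T)+\text{const},\qquad\text{where } D(T)=\sum_{x\in V}D_x. \]

In the sandpile group, a rotor-router step from $u$ to $v$ adds $\delta_v-\delta_u$ to $D$. Hence $D(e_xT)=D(T)-\delta_x$. Thus $e_xe_y^{-1}$ and $\tau_b$ both add $\delta_y-\delta_x$ to $\partial c$, and they coincide because $c$ is injective.
\end{proof}

\section{Periodic Graphs and Algebraic Actions}

For a finite graph, the map $x\mapsto xK^{-1} \bmod 1$ identifies $\coker K$ with the group $X$ of (\ref{Xdef}). So Theorem~\ref{mainintro} says that $M\mapsto c(M)K^{-1}$ sends the uniform measure on $\M$ to Haar measure. In this section we prove an infinite-volume form of that statement.

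Let $G$ be a connected, locally finite bipartite plane graph on which $\Z^2$ acts by color-preserving translations, with finite quotient. Assume that it has a periodic perfect matching. Fix a periodic Kasteleyn signing, in the sense of \cite[\S3.1]{KOS}, and a periodic listing of the edges at the white vertices. For $M\in\Omega$, formula (\ref{lambda}) defines a function $c(M):B\to\Z$. It is uniformly bounded, and its value at $b$ depends only on the edges of $M$ near $b$.

The finitely supported integer functions on $W$, and those on $B$, form free modules of the same finite rank $n$ over $R=\Z[z_1^{\pm1},z_2^{\pm1}]$. The operator $(Ku)(w)=\sum_bK(w,b)u(b)$ is an $n\times n$ matrix over $R$, and its determinant is the \emph{characteristic polynomial} $P$. We assume that the Newton polygon of $P$ has positive area. Write $m(P)$ for the mean of $\log|P|$ over the torus $|z_1|=|z_2|=1$. We use the following results of Kenyon, Okounkov and Sheffield.

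\begin{theorem}[{\cite[\S\S3--5]{KOS}}]\label{kos}
\begin{enumerate}
\item[(i)] $P$ has at most two zeros on the unit torus.
\item[(ii)] There is a bounded function $C$ on $B\times W$, satisfying $\sum_wC(b,w)K(w,b')=\delta_b(b')$, and a $\Z^2$-invariant probability measure $\mu$ on $\Omega$, such that for every finite set $S$ of edges
\[ \mu(S\subset M)=\det\big[\eps(e)\,C(b(e),w(e'))\big]_{e,e'\in S}. \]
\item[(iii)] The topological entropy of $\Omega$ and the entropy of $\mu$ both equal $m(P)$.
\end{enumerate}
\end{theorem}

The character group of $X$ is $R^n/KR^n$. The topological entropy of $X$ and the entropy of its Haar measure also equal $m(P)$; see \cite{LSW} for $n=1$ and \cite{LT} for matrices.

In general $C$ is not summable, so we cannot apply it to $c(M)$. We get around this with a device from \cite{SV,LSV}, whose proof we recall.

\begin{lemma}\label{multiplier}
There is a nonzero $g\in R$, coprime to $P$, such that $g/P$ has an absolutely convergent Fourier series on the unit torus.
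\end{lemma}

\begin{proof}
The zeros of $P$ on the torus form a finite real algebraic set defined over $\mathbb{Q}$, so their coordinates are algebraic numbers. Let $h\in\Z[z_1]$ be the product of the primitive minimal polynomials of their first coordinates, with $h=1$ if there are no zeros. If one of these factors divided $P$, then $P$ would vanish on a whole circle in the torus. So $h$ is coprime to $P$.

By the \L ojasiewicz inequality, $|h|^L=O(|P|)$ on the torus for some integer $L$. Take $g=h^{3L+3}$. The derivatives of $g/P$ of order at most two are $O(|h|^{3L+1}|P|^{-3})=O(|h|)$. So $g/P$ extends to a $C^2$ function, and in two dimensions this implies absolute convergence of the Fourier series.
\end{proof}

Let $\Theta=(g/P)\adj K$. We regard it as a real, translation-invariant kernel $\Theta(b,w)$ with summable rows and columns. Both $K\Theta$ and $\Theta K$ are multiplication by $g$. Define
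\begin{equation}\label{Phi}
\Phi(M)(w)=\sum_{b\in B}c(M)(b)\,\Theta(b,w)\mod 1.
\end{equation}
The series converges uniformly in $M$, so $\Phi$ is continuous, and it is clearly equivariant. Since $c(M)$ and $\Theta K$ have integer entries, $\Phi(M)\in X$.

We identify the image of $\mu$ by its Fourier coefficients, as is done for product measures in \cite{Hayes,LS}. The telescoping identity in the next proof is the fundamental formula of Fox calculus. Write $\langle x,\theta\rangle=\sum_bx(b)\theta(b)$.

\begin{lemma}\label{vanish}
Let $\theta:B\to\R$ be summable. If $K\theta$ is integer-valued and $\theta$ is not, then
\[ \EE_\mu\exp\big(2\pi i\langle c(M),\theta\rangle\big)=0. \]
\end{lemma}

\begin{proof}
For each edge $e$ and black vertex $b$, put
\[ \omega(e)=\exp\big(2\pi i\langle\lambda(e),\theta\rangle\big),\qquad u(b)=\exp\big(2\pi i\theta(b)\big)-1. \]
Both $\omega-1$ and $u$ are summable, and $u\neq0$. We must show that $\prod_{e\in M}\omega(e)$ has mean zero.

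Fix a white vertex $w$ with edges $e_1,\ldots,e_d$, and let $t_j=\exp(2\pi i\langle\gamma_w(j),\theta\rangle)$. For either sign of $e_j$, the definition of $\lambda$ gives
\[ t_j-t_{j-1}=\eps(e_j)\,\omega(e_j)\,u(b(e_j)). \]
Since $\langle\gamma_w(d),\theta\rangle=(K\theta)(w)$ is an integer, we have $t_d=t_0$. Summing over $j$, we obtain
\begin{equation}\label{null}
\sum_{e:\,w(e)=w}\eps(e)\,\big(\omega(e)-1\big)\,u(b(e))=-(Ku)(w).
\end{equation}

Choose complex numbers $\alpha(e)$ with $\alpha(e)^2=\omega(e)-1$, and define
\[ A(e,e')=\alpha(e)\,\eps(e)\,C(b(e),w(e'))\,\alpha(e'),\qquad y(e)=\alpha(e)\,\eps(e)\,u(b(e)). \]
As $\alpha$ is square-summable and $C$ is bounded, $A$ is a Hilbert--Schmidt matrix with summable diagonal, and $y$ is square-summable. Equation (\ref{null}) says that the sum of $\alpha(e)y(e)$ over the edges at $w$ is $-(Ku)(w)$. Since $u$ is summable we have $CKu=u$, and hence
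\[ Ay=-y. \]
Moreover $y\ne0$, for otherwise $Ku=0$ and so $u=0$. Fix an edge $e_0$ with $y(e_0)\ne0$.

Let $F$ be a finite set of edges containing $e_0$, and let $A_F$ be the corresponding principal submatrix. By Theorem~\ref{kos}(ii),
\[ \EE_\mu\prod_{e\in M\cap F}\omega(e)=\sum_{S\subset F}\mu(S\subset M)\prod_{e\in S}\alpha(e)^2=\sum_{S\subset F}\det A_S=\det(I+A_F). \]
Restricting the equation $(I+A)y=0$ to $F$ gives $(I+A_F)\,y|_F=r$, where
\[ \|r\|_2\le\|A\|_{\mathrm{HS}}\,\|y|_{F^c}\|_2. \]
By Cramer's rule, $y(e_0)\det(I+A_F)$ is the determinant of $I+A_F$ with column $e_0$ replaced by $r$. Column $e$ of $I+A_F$ has squared length at most $1+s_e$, where
\[ s_e=2|A(e,e)|+\sum_{e'}|A(e',e)|^2 \]
is summable over all edges. Hadamard's inequality therefore gives
\[ |y(e_0)|\,\big|\det(I+A_F)\big|\le\exp\Big(\tfrac12\sum_es_e\Big)\,\|A\|_{\mathrm{HS}}\,\|y|_{F^c}\|_2. \]
As $F$ increases to the set of all edges, the right side tends to $0$. By dominated convergence, $\det(I+A_F)$ tends to the mean of $\prod_{e\in M}\omega(e)$.
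\end{proof}

\begin{proof}[Proof of Theorem~\ref{coverintro}]
A nontrivial character of $X$ has the form $\xi\mapsto\exp\big(2\pi i\sum_w\xi(w)a(w)\big)$, where $a\in R^n$ and $a\notin KR^n$. By (\ref{Phi}), its value at $\Phi(M)$ is $\exp(2\pi i\langle c(M),\theta\rangle)$ with $\theta=\Theta a$. The function $\theta$ is summable, and $K\theta=ga$ is integer-valued.

Suppose that $\theta$ were integer-valued. Then it would have finite support, so $\theta\in R^n$, and $P\theta=g\,(\adj K)\,a$. Since $R$ has unique factorization and $g$ is coprime to $P$, we could write $\theta=g\theta'$ with $\theta'\in R^n$. But then $a=K\theta'$, a contradiction.

Thus Lemma~\ref{vanish} applies, and every nontrivial character of $X$ has mean zero under $\Phi_*\mu$. Hence $\Phi_*\mu$ is Haar measure. The set $\Phi(\Omega)$ is compact and has full Haar measure, so it is all of $X$. The topological and measure entropies on both sides equal $m(P)$.
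\end{proof}

For the honeycomb lattice, label both color classes by $\Z^2$. Join the white vertex $x$ to the black vertices $x$, $x+(1,0)$ and $x+(0,1)$, in this order, and let $M(x)\in\{1,2,3\}$ record which of the three edges is matched. Then
\[ c(M)(x)=\mathbf 1\{M(x)\ne1\}+\mathbf 1\{M(x-(1,0))=3\}, \]
and $g$ is a power of $1+z_1+z_1^2$. So a single convolution, reduced mod $1$, maps the lozenge tilings of the plane onto the group of all $\xi\in\T^{\Z^2}$ satisfying $\xi(x)+\xi(x-(1,0))+\xi(x-(0,1))=0$.

\section{Concluding Remarks}

Three questions remain. First, we have treated only bipartite graphs. For a nonbipartite planar graph the Kasteleyn matrix is skew-symmetric, and its cokernel has order $(\#\M)^2$. Odd cycles contribute terms of both signs to the determinant, so Lemma~\ref{lastturn} fails, and we have no answer to Kuperberg's question in that setting.

Second, $c(M)$ is trivial to compute, but we have no polynomial bound on the length of the walk. Can $\tau_b$ and $c^{-1}$ be computed in polynomial time? The related problem of predicting the destination of an ordinary rotor-router walk was recently solved by Fan and Kim \cite{FK}.

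Third, we have not shown that $\Phi$ is one-to-one almost everywhere. When $P$ has no zeros on the unit torus we may take $g=1$, and we expect that it is.

\end{document}
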